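# The exact complexity of nonemptiness, universality and containment for finite-word hyperautomata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of nonemptiness, universality and containment of nondeterministic finite-word hyperautomata (NFH) for every class of quantifier prefixes closed under deleting quantifiers. Nonemptiness of the $\exists^*\forall^*$ fragment is complete for $\mathrm{DSPACE}(n^{O(\log n)})$. This strictly raises the known PSPACE lower bound, and it shows unconditionally that the published PSPACE upper bound is false. Universality of the $\forall^*\exists^*$ fragment, previously known to lie between PSPACE and EXPSPACE, is complete for the same class. Containment is always complete for one of five distinct classes: PSPACE, $\mathrm{DSPACE}(n^{O(\log\log n)})$, $\mathrm{DSPACE}(n^{O(\log n)})$, EXPSPACE and $\Pi^1_1$.

## 1. Introduction

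Bonakdarpour and Sheinvald [1] introduced NFH as acceptors of sets of finite words. An NFH consists of a quantifier prefix, whose variables range over the words of the set, and a finite automaton that reads the chosen words synchronously. Their central results classify the decision problems for NFH by quantifier prefix.

### 1.1 Previous results

The strongest bounds we know of are in [1] and its extended version [2].

- **Nonemptiness** is NL-complete for $\exists^*$ and $\forall^*$, and undecidable for $\forall\exists\exists$. Undecidability for $\forall\exists$ is recorded in [3]. Both [1] and [2] state that the $\exists^*\forall^*$ case is PSPACE-complete.
- **Universality** is PSPACE-complete for $\exists^*$ and $\forall^*$, in EXPSPACE for $\forall^*\exists^*$, and undecidable for $\exists\forall\forall$ [2].
- **Containment** of $\exists^*$, $\forall^*$ or $\exists^*\forall^*$ in $\exists^*$ or $\forall^*$ is stated in [1] to be PSPACE-complete. In [2] this is stated only for $\exists^*\subseteq\forall^*$ and $\forall^*\subseteq\exists^*$, with an EXPSPACE upper bound for $\exists^*\forall^*\subseteq\forall^*\exists^*$.

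EXPSPACE-completeness of the $\exists^*\forall^*$ fragment is known for two more succinct formalisms, NFH with wild-card letters [2] and HyperLTL [4]. Those lower bounds do not apply to ordinary NFH. On the undecidable side, HyperLTL satisfiability is $\Sigma^1_1$-complete [5], and so is the existence of an infinite path in an automatic successor tree [6].

### 1.2 Results

Put
$$\mathsf S_{\log}=\bigcup_c \mathrm{DSPACE}(n^{c\log n}),\qquad \mathsf S_{\log\log}=\bigcup_c \mathrm{DSPACE}(n^{c\log\log n}).$$
Both classes are closed under complement and under polynomial-time reductions. By Savitch's theorem they equal their nondeterministic versions. By the space hierarchy theorem,
$$\mathrm{PSPACE}\subsetneq \mathsf S_{\log\log}\subsetneq \mathsf S_{\log}\subsetneq \mathrm{EXPSPACE}.$$

A *prefix class* is a nonempty set of nonempty words over $\{\exists,\forall\}$ that is closed under taking nonempty subsequences. Expressions such as $\exists^*\forall^*$ are understood to exclude the empty word.

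**Theorem A (nonemptiness).** Nonemptiness of NFH with prefix in a prefix class $\Pi$ is

1. $\Sigma^1_1$-complete if $\forall\exists\in\Pi$;
2. $\mathsf S_{\log}$-complete if $\Pi=\exists^*\forall^*$;
3. PSPACE-complete if $\Pi\subsetneq\exists^*\forall^*$ and $\Pi$ includes $\exists^*\forall$ or $\exists\exists\forall^*$;
4. NL-complete otherwise.

**Theorem B (containment).** Let $\Pi_1,\Pi_2$ be prefix classes. Consider the problem of deciding $\mathfrak L(\mathcal A_1)\subseteq\mathfrak L(\mathcal A_2)$, where $\mathcal A_i$ has prefix in $\Pi_i$. Its complexity is given by the first case that applies:

1. $\Pi^1_1$-complete if $\forall\exists\in\Pi_1$ or $\exists\forall\in\Pi_2$;
2. EXPSPACE-complete if $\exists^*\subseteq\Pi_1$ and $\exists^*\subseteq\Pi_2$;
3. $\mathsf S_{\log}$-complete if $\Pi_1=\exists^*\forall^*$ or $\Pi_2=\forall^*\exists^*$;
4. $\mathsf S_{\log\log}$-complete if $\forall^*\subseteq\Pi_1$ and $\forall^*\subseteq\Pi_2$;
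5. PSPACE-complete otherwise.

For the standard decidable fragments this gives the following table. The seven entries other than PSPACE are new.

| $\mathcal A_1\ \backslash\ \mathcal A_2$ | $\forall^*$ | $\exists^*$ | $\forall^*\exists^*$ |
|---|---|---|---|
| $\exists^*$ | PSPACE | EXPSPACE | EXPSPACE |
| $\forall^*$ | $\mathsf S_{\log\log}$ | PSPACE | $\mathsf S_{\log}$ |
| $\exists^*\forall^*$ | $\mathsf S_{\log}$ | EXPSPACE | EXPSPACE |

**Theorem C (related problems).**

1. Universality for a prefix class $\Pi$ is $\Pi^1_1$-complete if $\exists\forall\in\Pi$, $\mathsf S_{\log}$-complete if $\Pi=\forall^*\exists^*$, and PSPACE-complete otherwise.
2. Equivalence is EXPSPACE-complete for $\exists^*$-NFH and $\mathsf S_{\log\log}$-complete for $\forall^*$-NFH.
3. Given an arbitrary NFH and a number $B$ in unary, it is $\mathsf S_{\log}$-complete to decide whether the NFH accepts a set of at most $B$ words.

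Part 2 gives the cost of the equivalence queries in the learning algorithms of [1] when the target is given as an NFH.

As in the reductions of [1], an automaton is presented by listing its transitions. One could instead use the *dense encoding*, in which the input also lists the entire tuple alphabet. This does not restore the PSPACE bounds.

**Theorem D (dense encoding).** Under the dense encoding, the following problems are $\mathsf S_{\log\log}$-complete: $\exists^*\forall^*$ nonemptiness, $\forall^*\exists^*$ universality, and containment in cases 2–4 of Theorem B.

All our lower bounds hold over the alphabet $\{0,1\}$. Those above PSPACE hold even for deterministic underlying automata. Reductions are polynomial-time many-one, except that they are logspace for NL and computable for $\Sigma^1_1$ and $\Pi^1_1$.

**What is new.** The main contribution is the completeness results for $\mathsf S_{\log\log}$, $\mathsf S_{\log}$ and EXPSPACE. The NL and PSPACE cases are small extensions of [1, 2], and the analytical cases are an application of [6]. We prove them too, so that the classification is self-contained.

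**Conflict with earlier claims.** Theorems A and D refute the PSPACE upper bound for $\exists^*\forall^*$ nonemptiness in [1, 2]. Theorems B and D refute four of the six containment bounds in [1].

The faulty step in [1] is the following. For a prefix $\exists^m\forall^l$, the proof intersects $m^l$ automata. It observes that the input size $n$ must be exponential in $l$, and concludes that the intersection has singly exponential size. However, $2^l\le n$ gives only $m^l\le n^{\log m}$, which is not polynomial. Our lower bounds show that this growth cannot be avoided.

## 2. Definitions

Let $\Sigma$ be a finite alphabet with $\#\notin\Sigma$, and write $[k]=\{1,\dots,k\}$. Logarithms are to base 2.

For $\bar x\in(\Sigma^*)^k$, the *column* of $\bar x$ at position $i$ is the $k$-tuple of $i$-th letters, with $\#$ for the words that have ended. The word $\mathrm{zip}(\bar x)$ is the sequence of columns up to the length of the longest entry of $\bar x$. We regard tuples and columns as functions on $[k]$.

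A *$k$-track automaton* $A$ is an NFA over $(\Sigma\cup\{\#\})^k$. It *accepts* $\bar x$, written $A(\bar x)$, if it accepts $\mathrm{zip}(\bar x)$. Its *labels* are the columns that occur on its transitions. It is *deterministic* if it has one initial state and at most one transition for each state and label.

A *hyperword* is a set $S\subseteq\Sigma^*$, required as in [1] to be nonempty. A *tuple over $S$* has all its entries in $S$, with repetitions allowed. An *NFH* has the form
$$\mathcal A=Q_1x_1\cdots Q_kx_k\,A,\qquad Q_i\in\{\exists,\forall\}.$$
It accepts $S$ if $Q_1x_1\in S\cdots Q_kx_k\in S:\ A(\bar x)$ holds. The set of accepted hyperwords is $\mathfrak L(\mathcal A)$. The NFH is *universal* if it accepts every hyperword.

An input lists the alphabet $\Sigma$, the prefixes, the states and the transitions. Its length is $n$. We may assume that $n\ge4$ and that $n$ exceeds both the total number of variables and the total number of labels. In the dense encoding the input also lists $(\Sigma\cup\{\#\})^k$ for each $k$-track automaton, so $k\le\log n$.

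## 3. Upper bounds

The first lemma makes precise an observation from [1].

**Lemma 1.** If an NFH with $u$ universal quantifiers accepts a hyperword with at least two words, then $u\le\log n$.

*Proof.* Choose distinct words $w_0,w_1$ in the hyperword, and a position at which they differ after padding. Each of the $2^u$ assignments of $w_0,w_1$ to the universal variables extends to an accepted tuple. These tuples have pairwise different columns at the chosen position. Each such column is a label or consists only of $\#$. Hence $2^u\le n$. ∎

For the rest of this section, $\mathcal A_1$ has prefix $\exists^{m_1}\forall^{l_1}$ and $\mathcal A_2$ has prefix $\forall^{m_2}\exists^{l_2}$. Their underlying automata are $A_1$ and $A_2$. Put
$$s_0=\max\bigl(1,\ m_1+\min(m_2,\lfloor\log n\rfloor)\bigr)\le n .$$
The next lemma sharpens the usual small-model argument [1, 4].

**Lemma 2.** If $\mathfrak L(\mathcal A_1)\setminus\mathfrak L(\mathcal A_2)$ is nonempty, it contains a hyperword with at most $s_0$ words.

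*Proof.* Take $S$ in the difference. Let $\bar u$ be witnesses for the existential variables of $\mathcal A_1$. Let $\bar v$ be values in $S$ for the universal variables of $\mathcal A_2$ that have no accepted extension over $S$. Every nonempty subset of $S$ containing the entries of $\bar u$ is accepted by $\mathcal A_1$. Every nonempty subset of $S$ containing the entries of $\bar v$ is rejected by $\mathcal A_2$.

If $m_2\le\log n$, keep the entries of $\bar u$ and $\bar v$, or any one word of $S$ if there are no such entries.

If $m_2>\log n$, then $\mathcal A_2$ accepts only singletons, by Lemma 1. If $|S|=1$ we are done. Otherwise keep the entries of $\bar u$ and two distinct words of $S$. This gives at most $m_1+2\le s_0$ words. ∎

A set of $s$ words admits $s^{l_2}$ assignments to the existential variables of $\mathcal A_2$. This can be exponential in $n$ even for $s=2$. The following lemma will let us discard all but $n^{s-1}$ of them. It is the elementary argument behind Bondy's theorem on induced subsets [7].

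Call a set $C$ of $s$-track columns *separating* if for all distinct $i,j\in[s]$ some $c\in C$ has $c(i)\ne c(j)$.

**Lemma 3.**

(a) If $x_1,\dots,x_s$ are distinct, some set of at most $s-1$ columns of $\mathrm{zip}(\bar x)$ is separating.

(b) If $C$ is separating, a map $f:[k]\to[s]$ is determined by the family $(c\circ f)_{c\in C}$.

*Proof.* For (a), partition $[s]$ according to agreement on the columns chosen so far. While some class has two elements, add a column that distinguishes them. Each step increases the number of classes, so there are at most $s-1$ steps. For (b), the values $c(f(i))$ for $c\in C$ determine $f(i)$. ∎

**Proposition 4.** Whether $\mathfrak L(\mathcal A_1)\not\subseteq\mathfrak L(\mathcal A_2)$ can be decided in nondeterministic space $n^{O(1)}(N_1+N_2)$, where
$$N_1=s_0^{\min(l_1,\log n)},\qquad N_2=\min\bigl(s_0^{\,l_2},\ n^{s_0}\bigr).$$

*Proof.* The algorithm is as follows.

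1. Guess $s\in[s_0]$. Reject if $s\ge2$ and $l_1>\log n$.
2. Guess maps $h_i:[m_i]\to[s]$ for $i=1,2$, and a separating set $C$ of at most $s-1$ columns.
3. Let $F_1$ list all maps $[m_1+l_1]\to[s]$ that extend $h_1$. Let $F_2$ list the maps $f:[m_2+l_2]\to[s]$ that extend $h_2$ and for which each $c\circ f$, $c\in C$, is a label of $A_2$ or consists only of $\#$.
4. Guess $\mathrm{zip}(\bar x)$ for an $s$-tuple $\bar x$, one column at a time. Check that $\#$ persists on each track, that no column consists only of $\#$, and that every member of $C$ occurs.
5. During step 4, maintain a set of states of $A_i$ for each $i$ and each $f\in F_i$, starting from the initial states. On column $c$, update this set by reading $c\circ f$, unless $c\circ f$ consists only of $\#$.
6. Accept if, at the end, every set for $F_1$ contains an accepting state and no set for $F_2$ does.

*Space.* Step 1 ensures $|F_1|\le N_1$. Clearly $|F_2|\le s^{l_2}$, and Lemma 3(b) gives $|F_2|\le n^{s-1}$. Both lists can be generated with polynomial extra space by running through all maps. Each list entry, together with its state set, takes polynomial space.

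*Soundness.* Suppose the algorithm accepts. Then $A_1$ accepts $\bar x\circ f$ for every $f$ extending $h_1$, and $A_2$ rejects $\bar x\circ f$ for every $f\in F_2$. If $f$ extends $h_2$ but is not in $F_2$, then $\mathrm{zip}(\bar x\circ f)$ contains a column that is not a label of $A_2$, so this tuple is rejected too. Thus $\{x_1,\dots,x_s\}$ is accepted by $\mathcal A_1$ and rejected by $\mathcal A_2$.

*Completeness.* Let $\bar x$ enumerate, without repetition, a hyperword given by Lemma 2. Step 1 does not reject, by Lemma 1. Let $h_1$ select witnesses for $\mathcal A_1$, let $h_2$ select values refuting $\mathcal A_2$, and take $C$ from Lemma 3(a). With these guesses the algorithm accepts. ∎

**Corollary 5.** The upper bounds in cases 2–5 of Theorem B hold. Under the dense encoding, all these cases are in $\mathsf S_{\log\log}$.

*Proof.* Outside case 1 we have $\Pi_1\subseteq\exists^*\forall^*$ and $\Pi_2\subseteq\forall^*\exists^*$, so Proposition 4 applies. By Savitch's theorem it suffices to bound $N_1$ and $N_2$. Always $N_1\le n^{\log n}$ and $N_2\le n^n$, which gives EXPSPACE.

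Below, $c\ge1$ is a constant depending only on $\Pi_1,\Pi_2$. It exists because these classes are closed under subsequences.

*Suppose condition 2 fails.* Then every instance has $\min(m_1,l_2)\le c$. If $l_2\le c$, then $N_2\le n^c$. If $m_1\le c$, then $s_0\le c+\log n$ and $N_2\le n^{c+\log n}$. This gives $\mathsf S_{\log}$.

*Suppose condition 3 also fails.* Then in addition $\min(m_1,l_1)\le c$ and $\min(m_2,l_2)\le c$. Either $l_2\le c$, or $m_1,m_2\le c$ and hence $s_0\le2c$. In both cases $N_2\le n^{2c}$. Also, either $l_1\le c$ and $N_1\le n^c$, or $m_1\le c$ and
$$N_1\le(c+\log n)^{\log n}=n^{O(\log\log n)}.$$
This gives $\mathsf S_{\log\log}$.

*Suppose condition 4 also fails.* Then in addition $\min(l_1,m_2)\le c$. If $l_1>c$, then $m_1,m_2\le c$, so $N_1\le(2c)^{\log n}=n^{O(1)}$. This gives PSPACE.

In the dense encoding, $m_i+l_i\le\log n$. Hence $N_1,N_2\le(2\log n)^{\log n}=n^{O(\log\log n)}$. ∎

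## 4. Lower bounds beyond PSPACE

All the superpolynomial space lower bounds come from one construction with three parameters. Tagging a computation with addresses is a standard technique, and [1] already uses quantified words to select a position to be checked. Here each variable selects one *digit* of an address, in an adjustable base. The digits are divided into groups so that the number of labels stays small.

### 4.1 A generator and a tester

Let $M$ be a deterministic one-tape Turing machine, started on a blank tape in a nonaccepting state. Number its instructions $1,2,\dots$. Instruction $t$ specifies a source state, a symbol read, a target state, a symbol written and a head move $\mu(t)\in\{-1,0,1\}$.

**Lemma 6.** Let $g,r\ge1$ and $b\ge2$, and suppose that $M$ visits at most $b^{gr}$ cells. In time polynomial in $|M|$, $g$, $b$ and $2^r$, one can construct deterministic automata $G$ and $T$ over $\Sigma=\{0,1\}$, with $1+gb$ and $1+gr$ tracks respectively, such that $M$ accepts if and only if some hyperword $S$ satisfies

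$$G\text{ accepts some tuple over }S,\quad\text{and}\quad T\text{ accepts no tuple over }S. \tag{$*$}$$

If such an $S$ exists, there is one with at most $1+gb$ words.

*Proof.* Put $D=gr$ and $W=b^D$. Since $M$ visits at most $W$ consecutive cells, it behaves in the same way on a cyclic tape indexed by $\mathbb Z_W$, from any starting cell. Write an address $p\in\mathbb Z_W$ with base-$b$ digits $p_1,\dots,p_D$, least significant first. Digit position $e$ belongs to the *group* $\gamma(e)=\lceil e/r\rceil\in[g]$.

**The generator $G$.** Its tracks are $z$ and $x_{j,d}$, for $j\in[g]$ and $0\le d<b$. We use three kinds of binary columns:

- $Z$ has a 1 exactly on track $z$;
- $X_{j,d}$ has a 1 exactly on track $x_{j,d}$;
- $X_j$ has a 1 exactly on the tracks $x_{j,0},\dots,x_{j,b-1}$.

For an instruction $t$ and an address $p$, let $p'=p+\mu(t)\bmod W$. Define the *block*
$$B(t,p)=Z^t\prod_{e=1}^{D}\bigl(X_{\gamma(e),p_e}\,X_{\gamma(e),p'_e}\bigr).$$
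The automaton $G$ accepts exactly the words
$$Z\,X_1\cdots X_g\ B(t_1,p^1)\cdots B(t_L,p^L),\qquad L\ge1, \tag{1}$$
in which $t_1,\dots,t_L$ is a path in the state graph of $M$ from the initial state to an accepting state. The addresses $p^1,\dots,p^L$ are arbitrary. We call the first $g+1$ columns the *header*.

A deterministic automaton of polynomial size suffices. It stores its position in the header or block, the current state of $M$, the instruction number, the last digit read, and a carry $\kappa\in\{-1,0,1\}$. In each block the carry starts at $\mu(t)$. After reading the digit $p_e$, the automaton requires $p'_e=(p_e+\kappa)\bmod b$ and replaces $\kappa$ by $\lfloor(p_e+\kappa)/b\rfloor$. It never stores a whole address.

**The tester $T$.** Its tracks are $y_0,y_1,\dots,y_D$. For $e\ge1$, track $y_e$ belongs to group $\gamma(e)$.

The tester first checks a fixed header. Column 1 must have a 1 on $y_0$ and 0 elsewhere. For $j\in[g]$, column $1+j$ must have a 1 on the tracks of group $j$ and 0 elsewhere.

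It then reads blocks. A block begins with $t$ columns that have a 1 on $y_0$ and 0 elsewhere, where $t$ is an instruction number. It continues with $D$ pairs of binary columns. Both columns of the $e$-th pair must be 0 outside the $r$ tracks of group $\gamma(e)$, and may be arbitrary on those tracks.

In each block, $T$ computes two bits:

- *now* is the conjunction, over $e\in[D]$, of the $y_e$-bit in the first column of pair $e$;
- *next* is the conjunction, over $e\in[D]$, of the $y_e$-bit in the second column of pair $e$.

It also stores one tape symbol, initially blank. At the end of a block it raises a permanent error flag if

- **(E1)** this is not the first block, and *now* differs from the previous block's *next*; or
- **(E2)** *now* is 1, and instruction $t$ reads a symbol different from the stored one.

If *now* is 1, it then replaces the stored symbol by the symbol that $t$ writes. It accepts if the input ends at the end of a block and the flag is raised.

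The tester is deterministic. It has polynomially many states in $|M|$ and $D$, and at most $1+g2^r$ labels. So both automata can be built within the stated time.

**Correctness.** Let $G$ accept $\bar x$, with $\mathrm{zip}(\bar x)$ as in (1). Let $S_{\bar x}$ be the set of entries of $\bar x$, which we call by the names of their tracks.

The word $z$ begins with $10^g$, and $x_{j,d}$ begins with $0^j10^{g-j}$. Hence the tuples over $S_{\bar x}$ that pass the header check of $T$ are exactly
$$\pi_a=(z,\ x_{\gamma(1),a_1},\dots,x_{\gamma(D),a_D}),\qquad a\in\mathbb Z_W .$$
Each $\pi_a$ has the block format required by $T$, with instruction numbers $t_1,\dots,t_L$.

Consider pair $e$ of block $i$. In its first column, the word $x_{\gamma(e),a_e}$ has a 1 exactly when $a_e=p^i_e$. In its second column, this word has a 1 exactly when $a_e$ is the $e$-th digit of $p^i+\mu(t_i)$. So in block $i$ of the run on $\pi_a$,
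$$\textit{now}=1\iff a=p^i,\qquad \textit{next}=1\iff a=p^i+\mu(t_i)\ \text{ in }\mathbb Z_W.$$

It follows that no $\pi_a$ triggers (E1) if and only if $p^{i+1}=p^i+\mu(t_i)$ for all $i<L$. Likewise, no $\pi_a$ triggers (E2) if and only if every $t_i$ reads the symbol last written at address $p^i$, or a blank if that address has not been used before. The automaton $G$ has already checked the control states. Therefore $T$ rejects every tuple over $S_{\bar x}$ if and only if $(t_i,p^i)_{i\le L}$ is an accepting computation of $M$ on the cyclic tape.

If $M$ accepts, encode its computation as in (1). Then $S_{\bar x}$ satisfies $(*)$ and has at most $1+gb$ words. Conversely, suppose $S$ satisfies $(*)$, and choose a tuple $\bar x$ over $S$ accepted by $G$. Then $T$ rejects every tuple over $S_{\bar x}\subseteq S$, so $M$ accepts. ∎

### 4.2 Four ways to express $(*)$

We use the following operations on deterministic automata over $\Sigma=\{0,1\}$. Each preserves determinism.

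- **Complement.** For a $k$-track automaton $A$, add a sink and exchange accepting and nonaccepting states. This gives $\neg A$ in time polynomial in $|A|$ and $3^k$.
- **Conjunction on disjoint tracks.** In each automaton, delete any transitions on the all-$\#$ column. Add a new accepting state, reached on the all-$\#$ column from every accepting state, including itself. Then take the product, concatenating labels. This takes polynomial time.
- **Disjunction on the same tracks.** Complete both automata with respect to the union of their label sets only, and take the product. This takes polynomial time.
- **Copying a track.** Append a copy of one fixed coordinate to every label. The new track is then required to equal the old one.

Let $\bar x$ and $\bar y$ be the tracks of $G$ and $T$. Let $\mathrm{All}(\bar x)$ be the one-state automaton that accepts every tuple; it has $3^{1+gb}$ labels. The hyperwords satisfying $(*)$ are exactly the members of each of the following sets.

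**(I)** $\mathfrak L(\exists\bar x\,G)\setminus\mathfrak L(\exists\bar y\,T)$.

**(II)** $\mathfrak L\bigl(\exists\bar x\,\forall\bar y\,(G(\bar x)\wedge\neg T(\bar y))\bigr)$.

**(III)** The complement of $\mathfrak L(\mathcal U)$, where
$$\mathcal U=\forall\bar x\,\exists\bar y\ \Bigl[\bigl(\neg G(\bar x)\wedge y_0=\dots=y_D=z\bigr)\ \vee\ \bigl(\mathrm{All}(\bar x)\wedge T(\bar y)\bigr)\Bigr].$$

**(IV)** $\mathfrak L(\forall\bar y\,\neg T)\setminus\mathfrak L(\forall\bar x\,\neg G)$.

Only (III) needs comment. Its first disjunct is obtained from $\neg G$ by copying track $z$, so we never list all columns on the tracks $\bar y$. If $T$ accepts some tuple over $S$, the second disjunct makes $\mathcal U$ accept $S$. Otherwise, $\mathcal U$ accepts $S$ exactly when $G$ rejects every tuple over $S$.

**Proposition 7.** The following hold for deterministic underlying automata over $\{0,1\}$.

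1. Containment $\exists^*\subseteq\exists^*$ is EXPSPACE-hard.
2. Nonemptiness for $\exists^*\forall^*$ is $\mathsf S_{\log}$-hard.
3. Universality for $\forall^*\exists^*$ is $\mathsf S_{\log}$-hard.
4. Containment $\forall^*\subseteq\forall^*$ is $\mathsf S_{\log\log}$-hard.

Under the dense encoding, all four problems are $\mathsf S_{\log\log}$-hard.

*Proof.* Fix a language in the relevant class and a deterministic one-tape machine deciding it. For some integer $c\ge1$, this machine obeys the space bound in the table below on all inputs of sufficiently large length $N$. The finitely many shorter inputs are handled directly.

Given an input $w$, let $M$ write $w$ on a blank tape and then run the fixed machine. Its size is polynomial in $N$. Put $\ell=\lceil\log N\rceil$ and apply Lemma 6 with the following parameters.

| Construction | Space bound | $g$ | $r$ | $b$ | $b^{gr}$ | Complemented |
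|---|---|---|---|---|---|---|
| (I) | $2^{N^c}$ | $N^c$ | $1$ | $2$ | $2^{N^c}$ | nothing |
| (II) | $N^{c\log N}$ | $1$ | $c\ell$ | $N$ | $N^{c\ell}$ | $T$ |
| (III) | $N^{c\log N}$ | $c\ell$ | $\ell$ | $2$ | $2^{c\ell^2}$ | $G$ |
| (IV) | $N^{c\log\log N}$ | $1$ | $c\ell$ | $\ell$ | $\ell^{c\ell}$ | $G$ and $T$ |

In each row, $b^{gr}$ is at least the space bound, while $g$, $b$ and $2^r$ are polynomial in $N$. Every complemented automaton has $O(\log N)$ tracks, and so does $\mathrm{All}$ in (III). Each construction therefore takes polynomial time.

By Lemma 6, the machine accepts $w$ exactly when the corresponding set (I)–(IV) is nonempty. All the classes involved are closed under complement, so the four hardness claims follow.

For the dense encoding, use the parameters of row (IV) in all four constructions. Every automaton then has $O(\log N)$ tracks, so its entire tuple alphabet can be listed in polynomial time. ∎

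## 5. The remaining cases

The hardness in the next proposition follows from the theorem of Kuske and Lohrey [6] quoted in §1.1. We include a direct proof.

**Proposition 8.** Non-containment of arbitrary NFH is in $\Sigma^1_1$. Nonemptiness for the prefix $\forall\exists$ is $\Sigma^1_1$-hard, and universality for the prefix $\exists\forall$ is $\Pi^1_1$-hard.

*Proof.* Non-containment asserts the existence of a set of words that satisfies an arithmetical condition. Hence it is in $\Sigma^1_1$.

For hardness we use Kleene's normal form [8, Chapter 16]. For each $\Sigma^1_1$ set $P$, one can compute from $i$ a Turing machine deciding a prefix-closed set $U_i\subseteq\mathbb N^*$, such that $i\in P$ if and only if $U_i$ has an infinite branch. Code a sequence $(a_1,\dots,a_j)$ as $0^{a_1}1\cdots0^{a_j}1$, and take the machine to be deterministic with one tape.

Define a graph whose vertices are triples $(u,K,t)$. Here $u$ is a code, $K$ is any configuration of the machine, and $t\in\mathbb N$ is written in unary. There are two kinds of edges:

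- $(u,K,t+1)\to(u,K',t)$, where $K'$ is the successor configuration of $K$;
- $(u,K,t)\to(u',\mathrm{init}(u'),t')$, where $K$ is accepting, $u'\in u0^*1$, the number $t'$ is arbitrary, and $\mathrm{init}(u')$ is the initial configuration on input $u'$.

An infinite branch of $U_i$ gives an infinite walk, by choosing large enough counters. Conversely, an infinite walk uses infinitely many edges of the second kind, because edges of the first kind decrease the counter. Between two consecutive edges of the second kind, the walk follows an accepting computation on the current code from its initial configuration. These codes therefore form an infinite strictly increasing chain in $U_i$, which gives an infinite branch.

Encode a vertex by zipping its three components and replacing each column by a binary block of fixed length. The edge conditions involve only regular tests and comparisons at bounded offsets. So we can compute a deterministic two-track automaton $E$ over $\{0,1\}$ that accepts exactly the edges.

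The NFH $\forall x\exists y\,E$ accepts precisely the nonempty vertex sets in which every vertex has a successor. Such a set exists if and only if there is an infinite walk. Finally, $\exists x\forall y\,\neg E$ is universal if and only if $\forall x\exists y\,E$ is empty. ∎

**Proposition 9.** Nonemptiness is PSPACE-hard for $\exists^*\forall$ and for $\exists\exists\forall^*$. It is NL-complete for every prefix class $\Pi\subseteq\exists^*\forall^*$ that includes neither of these sets.

*Proof.* Deciding whether DFAs $D_1,\dots,D_m$ over $\{0,1\}$ accept a common word is PSPACE-complete [9]. We reduce from this problem.

For $\exists^m\forall$, put $e_i=0^{i-1}10^{m-i}$. Use an automaton that accepts exactly the tuples
$$(e_1w,\dots,e_mw,\ e_iw)\qquad\text{with } i\in[m],\ w\in L(D_i).$$
For $\exists\exists\forall^l$, repeat DFAs until $m=2^l$, and index them by $\beta\in\{0,1\}^l$. Use an automaton that accepts exactly the tuples
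$$(0w,\ 1w,\ \beta_1w,\dots,\beta_lw)\qquad\text{with } \beta\in\{0,1\}^l,\ w\in L(D_\beta).$$
Both automata have polynomial size: they read one of $m$ headers and then simulate one DFA on constant columns. In both cases the existential variables fix $w$, and the universal variables force every DFA to accept it. Conversely, a common word $w$ yields the accepted hyperword $\{e_1w,\dots,e_mw\}$ or $\{0w,1w\}$, respectively.

Now suppose that $\Pi$ includes neither set. There is a constant $c$ such that every $\exists^m\forall^l\in\Pi$ falls into one of three cases.

- **$l=0$.** Guess an accepting path on which $\#$ persists on each track and no label consists only of $\#$. Pointers to two consecutive transitions suffice to check this.
- **$m\le1$.** If any hyperword is accepted, then a singleton is. Test reachability using only labels $(\sigma,\dots,\sigma)$ with $\sigma\in\Sigma$.
- **$2\le m\le c$ and $l\le c$.** It suffices to consider the set of the $m$ existential witnesses. Guess them column by column, together with one accepting run for each of the at most $c^c$ assignments to the universal variables.

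Each case is in NL. For hardness, $\Pi$ contains a one-quantifier prefix $Q$, and $Qx\,A$ is nonempty exactly when the NFA $A$ is nonempty. ∎

## 6. Proofs of the theorems

Every prefix class contains $\exists$ or $\forall$. With either quantifier, one-variable NFH can define both the empty hyperlanguage and the set of all hyperwords. Hence emptiness for $\Pi_1$ and universality for $\Pi_2$ both reduce to containment for $(\Pi_1,\Pi_2)$.

Also, for either quantifier $Q$, the NFH $Qx\,A$ is universal exactly when $L(A)=\Sigma^*$. Universality of NFA over $\{0,1\}$ is PSPACE-hard. So universality and containment are PSPACE-hard for all prefix classes.

**Theorem B.** Case 1 follows from Proposition 8 and the reductions above. Corollary 5 gives the other upper bounds. Proposition 7 and the same reductions give the lower bounds in cases 2–4. The lower bound in case 5 was just shown. ∎

**Theorem A.** Case 1 follows from Proposition 8. In all other cases $\Pi\subseteq\exists^*\forall^*$. Theorem B for the pair $(\Pi,\{\forall\})$ gives the upper bounds in cases 2 and 3. Proposition 7(2) gives the lower bound in case 2. Proposition 9 gives the rest. ∎

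**Theorem C.**

(1) The upper bounds follow from Theorem B for the pair $(\{\forall\},\Pi)$. The lower bounds follow from Proposition 8, Proposition 7(3) and NFA universality.

(2) Two containment tests give the upper bounds. For the lower bounds, copy tracks until $G$ and $T$ have the same number of tracks. This does not change which hyperwords satisfy $(*)$. No hyperword satisfies $(*)$ if and only if
$$\mathfrak L(\exists\bar x\,(G\vee T))=\mathfrak L(\exists\bar x\,T),$$
or equivalently
$$\mathfrak L(\forall\bar x\,\neg(G\vee T))=\mathfrak L(\forall\bar x\,\neg T).$$
Use the parameters of row (I) for the first equality and those of row (IV) for the second. Both constructions then take polynomial time.

(3) Hardness follows from construction (II) with $B=1+gb$, by the last sentence of Lemma 6.

For the upper bound, let the NFH have $k$ variables, of which $u$ are universal. Guess the size $s\le B\le n$ of the hyperword. By Lemma 1 we may reject if $s\ge2$ and $u>\log n$. For each of the $s^u\le n^{\log n}$ assignments of indices in $[s]$ to the universal variables, guess an extension $f:[k]\to[s]$. Check that the index given to each existential variable depends only on the universal variables that precede it. Then guess an $s$-tuple $\bar x$ and verify that every $\bar x\circ f$ is accepted, by the column-by-column simulation of Proposition 4.

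The guessed table represents Skolem functions on $\{x_1,\dots,x_s\}$. So the algorithm can accept exactly when some hyperword with at most $B$ words is accepted. It uses nondeterministic space $n^{O(\log n)}$. ∎

**Theorem D.** The reductions at the start of this section also work in the dense encoding. The upper bounds therefore follow from Corollary 5, and the lower bounds from the last assertion of Proposition 7. ∎
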